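# A short proof of the Ballmann–Polymerakis theorem on Lyons–Sullivan discretization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballmann and Polymerakis proved that a diffusion on a covering of a closed manifold has the same positive harmonic functions, and the same minimal Martin boundary, as a suitable Lyons–Sullivan random walk on a fibre. We give a short proof that uses only textbook facts about diffusions. It applies to all Lyons–Sullivan data lifted from the base, balanced or not, and it does not need the generator to be symmetric.

## 1. The theorem

Let $\pi\colon M\to N$ be a covering of connected manifolds, not necessarily normal, with $N$ closed and deck group $\Gamma$. Let $L$ be the lift of a smooth elliptic diffusion operator on $N$, that is, a second-order operator with positive definite principal part and no zeroth-order term. Let $(Z_t,\mathbb P_y)$ be the diffusion generated by $L$. A function $h$ is *harmonic* if $Lh=0$. Fix a fibre $X=\pi^{-1}(z_0)$.

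**Lyons–Sullivan data.** Let $F_0\subset V_0$ be neighbourhoods of $z_0$, with $F_0$ compact and $V_0$ open, connected and evenly covered. Let $F_x\subset V_x$ be their lifts at $x\in X$, and let $F=\bigcup_xF_x$. Thus $F\cap V_x=F_x$. As usual, we require that $V_x$ is relatively compact and that the diffusion leaves it almost surely. Put
$$\tau=\inf\{t\ge0:Z_t\in F\},\qquad \sigma_x=\inf\{t\ge0:Z_t\notin V_x\}.$$
For Borel functions $u\ge0$, put
$$Bu(y)=\mathbb E_y[u(Z_\tau);\ \tau<\infty],\qquad H_xu(y)=\mathbb E_y[u(Z_{\sigma_x})].$$
The function $Bu$ depends only on $u|_F$ and equals $u$ on $F$. The last datum is a constant $C>1$ such that
$$C^{-1}H_xu(x)\le H_xu(y)\le C\,H_xu(x)\qquad(x\in X,\ y\in F_x,\ u\ge0).\tag{1}$$
By Harnack's inequality, any two small concentric balls $F_0\subset V_0$ give such data.

**Lyons–Sullivan measures.** For $u\ge0$ on $M$ and $f\ge0$ on $X$, define
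$$Wu=B\Big(\sum_x1_{F_x}H_xu\Big),\qquad Ru=(Wu)|_X,\qquad Sf=\frac1C\,B\Big(\sum_xf(x)1_{F_x}\Big).$$
The kernel $W$ describes one *step* of the diffusion: run until the path is in some $F_x$, and then until it leaves $V_x$. Since $Ru(x)=H_xu(x)$, condition (1) gives $C^{-2}W\le SR\le W$. Hence there is a kernel $T$ with
$$W=T+SR,\qquad 0\le T\le(1-C^{-2})W.\tag{2}$$
Put
$$E=\sum_{n\ge0}T^nS,\qquad Q=RE.$$
The Lyons–Sullivan measures $\mu_y$ on $X$ are given by
$$\mu_y(f)=Ef(y)\quad(y\in M\setminus X),\qquad \mu_y(f)=Qf(y)\quad(y\in X).$$
This is exactly the definition in [BP1, §3.2]. The two operations $\nu\mapsto\nu'$ and $\nu\mapsto\nu''$ on measures used there are $\nu\mapsto\nu T$ and $\nu\mapsto\nu S$.

The $\mu$-random walk on $X$ has transition matrix $Q$, and $f$ is *$\mu$-harmonic* if $Qf=f$. Write $\mathcal H^+(M,L)$ and $\mathcal H^+(X,\mu)$ for the cones of positive harmonic and positive $\mu$-harmonic functions.

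**Theorem A.**

1. Every $h\in\mathcal H^+(M,L)$ satisfies $h(y)=\mu_y(h)$ for all $y\in M$.
2. Restriction $\mathcal H^+(M,L)\to\mathcal H^+(X,\mu)$ is a $\Gamma$-equivariant isomorphism of cones, with inverse $E$.

Taking $h=1$ shows that the $\mu_y$ are probability measures.

In the transient case, let $G$ and $g=\sum_{k\ge0}Q^k$ be the Green functions of the diffusion and the walk. Fix $o\in X$ and put
$$K(\cdot,z)=\frac{G(\cdot,z)}{G(o,z)},\qquad k(\cdot,x)=\frac{g(\cdot,x)}{g(o,x)}.$$
The Martin boundaries $\partial_LM$ and $\partial_\mu X$ consist of the pointwise limits of these kernels along sequences of poles tending to infinity. They carry the topology of pointwise convergence.

An element of either cone is *minimal* if every element of the cone that it dominates is proportional to it. The sets $\partial_L^{\min}M$ and $\partial_\mu^{\min}X$ consist of the boundary points that are minimal elements of the respective cone.

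**Theorem B.** Suppose that the diffusion on $M$ is transient.

1. The $\mu$-random walk is transient, and the inclusion $X\to M$ extends to a $\Gamma$-equivariant homeomorphism $\partial_\mu^{\min}X\to\partial_L^{\min}M$. Its inverse is restriction. A sequence in $X$ converges to $h\in\partial_L^{\min}M$ if and only if it converges to $h|_X\in\partial_\mu^{\min}X$.
2. $\partial_L^{\min}M=\partial_LM$ if and only if $\partial_\mu^{\min}X=\partial_\mu X$.

## 2. Previous work and what is new

The discretization is due to Lyons and Sullivan [LS], following Furstenberg. They proved A(1) for the Laplacian and a different choice of data [LS, Theorem 6].

Ballmann and Ledrappier identified $\mathcal H^+(X,\mu)$, for Brownian motion, with the cone of positive harmonic functions that are *swept*, meaning $Bh=h$ [BL, Theorem 1.11]. They also showed that $G$ and $g$ are proportional off the diagonal if the data are *balanced* [BL, Theorem 2.7]. This means that the Green function of $V_x$ with pole $x$ takes a fixed constant value on $\partial F_x$.

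Theorems A and B are the main results of Ballmann and Polymerakis [BP1], as corrected in [BP2]. They are proved there for symmetric $L$ and for lifted data that are balanced and satisfy four further uniformity axioms. The corrected proof is the simplest that I know. The results of [BP1] on noncompact bases and on discrete state spaces are not treated here. For the failure of A(1) in the presence of cusps, see [BNP].

The present proof removes the symmetry, balance and uniformity hypotheses. It simplifies the earlier proof in four places.

| Task | Corrected proof in [BP1] | Here |
|---|---|---|
| Show that every positive harmonic function is swept | A second infinite balayage iteration, over an auxiliary partition and cover of $M$ (§3.5) | $Bh\ge ch$ implies $Bh=h$ by one subtraction (Lemma 2) |
| Obtain uniform constants | Four axioms, checked with Dirichlet domains and the Cheng–Yau estimate (§4) | One fixed ball in the universal cover (Lemma 1) |
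| Compare Green functions | Randomized path discretization, balanced data and two formulas from [BL] (§§3.3–3.4) | Comparison up to constants, by expanding $(T+SR)^n$ (Lemma 4) |
| Match the boundaries | Separate results on continuity of $E$, the closure of $X$, and swept minimal functions (§§3.4–3.5) | One compactness argument, with no Martin representation theorem (Lemma 5) |

No result of [LS], [BL], [BP1] or [BP2] is assumed, but I reuse several known ideas. The geometric series in the proof of A(1) is from [LS]. Lemma 3 and the counting of steps in Lemma 4 adapt the approach of [BL]. The use of domination and minimality in Lemma 5 comes from the proof of B(2) in [BP1]. Formula (2) is a splitting of the kind introduced by Nummelin and by Athreya and Ney. The subtraction in Lemma 2 is a form of the classical zero–one law for hitting probabilities, applied to Doob's $h$-process.

## 3. Standard facts and uniform constants

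Fix a Riemannian metric on $N$ and lift it to all coverings. Densities and the formal adjoint $L^*$ refer to Riemannian volume; this choice does not affect $K$. We use optional stopping and the following standard facts. See [IW, Chapter V], [Pi] and [An], and see [GT, Corollary 8.21] for Harnack's inequality.

**(F1)** On every connected covering of $N$, the diffusion is a continuous strong Markov process with infinite lifetime and a positive continuous transition density. Covering maps over $N$ carry these diffusions to one another.

**(F2)** Let $h\in\mathcal H^+(M,L)$. Then $h(Z_t)$ is a supermartingale. Moreover, $h(y)=\mathbb E_y[h(Z_\rho)]$ for every almost surely finite stopping time $\rho$ up to which the path stays in a fixed compact set.

**(F3)** Let $\sigma$ be the exit time from an open set $\Omega$, and let $v\colon M\to[0,\infty]$ be Borel. On each component of $\Omega$, the function $y\mapsto\mathbb E_y[v(Z_\sigma);\ \sigma<\infty]$ is harmonic or identically infinite.

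**(F4)** (Harnack.) Let $A$ be a compact subset of a connected open set $\Omega$. The ratio $\max_Au/\min_Au$ is bounded uniformly over all positive solutions of $Lu=0$, or of $L^*u=0$, in $\Omega$. A sequence of positive harmonic functions, equal to $1$ at $o$ and with domains that eventually contain each compact subset of $M$, has a subsequence converging locally uniformly to an element of
$$\mathcal H_1=\{h\in\mathcal H^+(M,L):h(o)=1\}.$$
In particular, $\mathcal H_1$ is compact.

**(F5)** Suppose that the diffusion is transient, and let $\Omega\subset M$ be open and connected. The Green function $G_\Omega(y,z)$ is the density of the expected occupation time before leaving $\Omega$, and $G=G_M$. Off the diagonal it is positive, harmonic in $y$, and annihilated by $L^*$ in $z$. For compact $A\subset\Omega$, the integral $\int_AG_\Omega(y,z)\,dz$ is finite and continuous in $y\in\Omega$.

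Choose $r>\operatorname{diam}N$ so large that every point of $F_0$ is joined to $z_0$ by a path in $V_0$ of length less than $r$. For $x\in X$, let $U_x\subset U'_x$ be the open balls of radii $r$ and $2r$ about $x$. Then $F_x\subset U_x$, and the $U_x$ cover $M$.

**Lemma 1.** There is $a>0$ such that the following hold for every $x\in X$.

(i) If $u>0$ solves $Lu=0$ or $L^*u=0$ in $U'_x$, then $u(z)\ge a\,u(y)$ for all $y,z\in U_x$.

(ii) $\mathbb P_y[Z_1\in F_x]\ge a$ for all $y\in U_x$.

*Proof.* Fix a point $\tilde z$ over $z_0$ in the universal cover $\tilde N$. For each $x\in X$ there is a covering $p_x\colon\tilde N\to M$ over $N$ with $p_x(\tilde z)=x$. It respects $L$ and $L^*$, and it maps each ball about $\tilde z$ onto the ball of the same radius about $x$. So (i) is (F4), applied to $u\circ p_x$ on one fixed pair of balls in $\tilde N$.

For (ii), take a small ball $O$ about $\tilde z$ that projects into $F_0$. Then $p_x(O)\subset F_x$, so
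$$\mathbb P_{p_x(w)}[Z_1\in F_x]\ge\tilde{\mathbb P}_w[\tilde Z_1\in O],$$
where tildes refer to the diffusion on $\tilde N$. By (F1), the right side has a positive lower bound on the closed $r$-ball about $\tilde z$. ∎

## 4. Proof of Theorem A

The next two lemmas show that the positive harmonic functions are exactly the finite positive fixed points of $W$.

**Lemma 2.** If $h\in\mathcal H^+(M,L)$, then $Wh=Bh=h$.

*Proof.* Optional stopping for the supermartingale $h(Z_t)$ gives $Bh\le h$. Together with Lemma 1, it also gives, for $y\in U_x$,
$$Bh(y)\ge\mathbb E_y[h(Z_\tau);\ \tau\le1]\ge\mathbb E_y[h(Z_1);\ \tau\le1]\ge\mathbb E_y[h(Z_1);\ Z_1\in F_x]\ge c\,h(y),$$
where $c=a^2$. So the function $v=Bh-ch$ is nonnegative on $M$. It equals $(1-c)h$ on $F$.

Fix $y$. Let $\rho_n$ be the minimum of $n$ and the exit time from the ball of radius $n$ about $y$, so that $\rho_n\uparrow\infty$. The strong Markov property for $Bh$, and (F2) for $h$, give
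$$v(y)=\mathbb E_y[v(Z_{\tau\wedge\rho_n})]\ge(1-c)\,\mathbb E_y[h(Z_\tau);\ \tau\le\rho_n].$$
Letting $n\to\infty$, we get $Bh-ch\ge(1-c)Bh$, that is, $Bh\ge h$.

Finally, $H_xh=h$ by (F2), so $Wh=Bh=h$. ∎

The source term in the converse will be needed for Theorem B.

**Lemma 3.** Let $u\colon M\to[0,\infty]$ be Borel, and suppose that $u=Wu+S\phi$ for some $\phi\colon X\to[0,\infty)$. Then, on each component of $M\setminus\bigcup_{\phi(x)>0}F_x$, the function $u$ is harmonic or identically infinite.

*Proof.* The assertion is local, so it suffices to prove it on $M\setminus F$ and on each $V_x$ with $\phi(x)=0$. The function $u$ lies in the range of $B$, so $u=Bu$. Thus (F3) settles $M\setminus F$.

Suppose that $\phi(x)=0$. On $F_x$ the hypothesis reads $u=H_xu$. The same equality holds trivially outside $V_x$. It therefore holds at the point $Z_\rho$, where $\rho=\tau\wedge\sigma_x$. For $y\in V_x$, the strong Markov property gives
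$$u(y)=Bu(y)=\mathbb E_y[u(Z_\rho)]=\mathbb E_y[H_xu(Z_\rho)]=H_xu(y).$$
Now (F3) settles $V_x$. ∎

*Proof of Theorem A.* Let $h\in\mathcal H^+(M,L)$ and $f=h|_X$. By Lemma 2, $Wh=h$ and $Rh=f$. By (2),
$$h=Sf+Th,\qquad Th\le(1-C^{-2})h.$$
Hence $h=\sum_{j<n}T^jSf+T^nh$ and $T^nh\to0$. So $h=Ef$, and $f=Rh=Qf$. This proves A(1). It also shows that restriction maps $\mathcal H^+(M,L)$ injectively into $\mathcal H^+(X,\mu)$.

Conversely, let $f\in\mathcal H^+(X,\mu)$, and put $u=Ef$, allowing infinite values. Then $Ru=Qf=f$, so
$$Wu=Tu+SRu=TEf+Sf=Ef=u.$$
In particular, $u|_X=Ru=f$ is finite and positive. Since $M$ is connected, Lemma 3 with $\phi=0$ shows that $u$ is harmonic on $M$. It is positive by the strong maximum principle. So restriction is onto, with inverse $E$.

Restriction respects sums and positive multiples, and it commutes with $\Gamma$. ∎

## 5. Proof of Theorem B

Assume that the diffusion is transient. Then $M$ is noncompact and $X$ is infinite. We write $\asymp$ when the ratio of two quantities lies between positive constants that are independent of all the points involved.

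For $x\in X$, let $\delta_x$ be the indicator function of $x$ on $X$, and put
$$u_x=\sum_{n\ge0}W^nS\delta_x=\frac1C\sum_{n\ge0}W^nB1_{F_x}.$$

**Lemma 4.** The function $u_x$ is finite and positive on $M$, harmonic outside $F_x$, and equal to $g(\cdot,x)$ on $X\setminus\{x\}$. Moreover,
$$u_x(y)\asymp G(y,z)\qquad(x\in X,\ z\in U_x,\ y\notin U'_x).\tag{3}$$

*Proof.* Let $t_x(w)=\int_{F_x}G_{V_x}(w,z)\,dz$ be the expected time spent in $F_x$ before leaving $V_x$. By (F5), $t_x\asymp1$ on $F_x$. The constants do not depend on $x$, because $\pi$ identifies $(V_x,F_x)$ with $(V_0,F_0)$.

Cut the path into consecutive steps as in §1. The position after $n$ steps has law $W^n(y,\cdot)$. Each step crosses a distance of at least $\inf_xd(F_x,M\setminus V_x)>0$, so by continuity the steps cover the whole time axis. A step spends time in $F_x$ only if its first point in $F$ lies in $F_x$. The strong Markov property therefore gives
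$$\int_{F_x}G(y,z)\,dz=\sum_{n\ge0}W^nB(1_{F_x}t_x)(y)\asymp u_x(y).$$
So $u_x$ is finite and positive. All the $F_x$ have the same volume, so Lemma 1(i), applied to $G(y,\cdot)$, gives (3).

By definition, $u_x=Wu_x+S\delta_x$. By Lemma 3, $u_x$ is harmonic outside $F_x$. On $X\setminus\{x\}$ the same equation reads $u_x=Ru_x$. Expand $W^n=(T+SR)^n$ and group the terms by the number of factors $SR$. All terms are nonnegative, so
$$R\sum_{n\ge0}W^nS=\sum_{k\ge1}\Big(R\sum_{j\ge0}T^jS\Big)^k=\sum_{k\ge1}Q^k.$$
Thus $Ru_x=g(\cdot,x)$ on $X\setminus\{x\}$. ∎

In particular, $0<g(y,x)<\infty$ for $y\ne x$. So the walk is irreducible and transient.

**Lemma 5.** Let $x_n\in X$ and $z_n\in U_{x_n}$ tend to infinity. Then there are $h,h'\in\mathcal H_1$ such that, along a subsequence,
$$K(\cdot,z_n)\to h,\qquad k(\cdot,x_n)\to h'|_X.$$
If either $h$ or $h'$ is minimal, then $h=h'$.

*Proof.* For large $n$, the functions $K(\cdot,z_n)$ and $u_{x_n}/u_{x_n}(o)$ are positive and harmonic outside the closure of $U'_{x_n}$, and they equal $1$ at $o$. By (F4), they converge along a subsequence to some $h,h'\in\mathcal H_1$. Lemma 4 gives $k(\cdot,x_n)\to h'|_X$ and $h\asymp h'$. If one of $h,h'$ is minimal, the two are therefore proportional. Since both equal $1$ at $o$, they coincide. ∎

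*Proof of Theorem B.* By Theorem A, restriction is a continuous injection of the compact space $\mathcal H_1$ into $\mathbb R^X$. So it is a homeomorphism onto its image. Both restriction and its inverse $E$ preserve order, so $h$ is minimal if and only if $h|_X$ is minimal.

Lemma 5 produces pairs $(h,h'|_X)\in\partial_LM\times\partial_\mu X$, and every point of either boundary occurs in such a pair. Indeed, given a sequence $z_n$ converging to a point of $\partial_LM$, choose $x_n$ with $z_n\in U_{x_n}$. Given a sequence $x_n$ converging to a point of $\partial_\mu X$, take $z_n=x_n$.

If one member of a pair is minimal, then $h=h'$ and both members are minimal. This proves B(2). It also shows that restriction maps $\partial_L^{\min}M$ onto $\partial_\mu^{\min}X$, and this map is a homeomorphism by the first paragraph. It is equivariant, because $\gamma\in\Gamma$ acts on both boundaries by $h\mapsto(h\circ\gamma^{-1})/h(\gamma^{-1}o)$.

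Finally, let $h\in\partial_L^{\min}M$ and let $x_n\to\infty$ in $X$. Suppose that one of the convergences
$$K(\cdot,x_n)\to h,\qquad k(\cdot,x_n)\to h|_X$$
holds. By Lemma 5 with $z_n=x_n$, and the injectivity of restriction, every subsequence has a further subsequence along which the other holds. Hence the other holds along the whole sequence. So the homeomorphism extends the inclusion $X\to M$, which completes B(1). ∎

## 6. Cocompact group actions

The same proof gives Theorems A′ and B′ of [BP1]. There $\Gamma$ acts properly discontinuously and cocompactly on $M$ and preserves $L$. The set $X=\Gamma x_0$ is an orbit with trivial stabilizer. The data $(F_x,V_x)$ are the translates of one pair, with $F\cap V_x=F_x$.

Use the $\Gamma$-invariant metric defined by the principal part of $L$, and choose $r$ so that $F_x\subset U_x$ and the $U_x$ cover $M$. The covering was used only to make the constants in Lemmas 1 and 4 independent of $x$. Here the element $\gamma\in\Gamma$ with $\gamma x_0=x$ does this: it replaces $p_x$ in Lemma 1, and it identifies $(V_{x_0},F_{x_0})$ with $(V_x,F_x)$ in Lemma 4. The rest is unchanged.
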